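\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Var}{Var}

\title{The number of independent sets in a random graph is a uniform residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $i(G)$ be the number of independent sets in a graph $G$. For a random tree this number is almost surely divisible by any fixed $m$, and Alon, Haber and Krivelevich asked how it behaves modulo $m$ for the random graph $G(n,1/2)$. We show that it is asymptotically uniformly distributed, and that the same holds for $G(n,p)$ whenever $(\log n)^{C}/n\le p\le 1/2$, where $C$ is an absolute constant. For $1/n\le p\le c(m)\log n/n$ the number is almost surely a zero residue. The transition from divisibility to equidistribution is thus located up to a polylogarithmic factor.
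\end{abstract}

\section{Introduction}
Write $i(G)$ for the number of independent sets of a graph $G$, the empty set included. Much is known about the size of this parameter, and little about its arithmetic. Interest in the latter goes back to Linek \cite{Lin}, who asked whether all large integers are values of $i$ on trees. His problem is still open; see Chan, Heilman and Panova \cite{CHP} for recent progress. Wagner \cite{Wag} discovered that the values on random trees are far from generic: for any fixed $m$, almost all of them are divisible by $m$. Alon, Haber and Krivelevich \cite{AHK} traced this to a local cause. A random tree contains every fixed rooted tree as a pendant subtree, and a suitable pendant subtree forces divisibility. They extended the result to $F$-matchings and to random planar graphs. They also noted that their argument says nothing about dense random graphs, and asked how $i(G(n,1/2))$ behaves as a residue.

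Residues of counts of \emph{fixed} subgraphs are well understood. Equidistribution was proved by Loebl, Matou\v{s}ek and Pangr\'ac \cite{LMP} for triangles, by Kolaitis and Kopparty \cite{KK} for all connected graphs, and by DeMarco, Kahn and Redlich \cite{DKR} in the sparse range. There are also local limit theorems \cite{GK,Ber,SS,CHZ}. These results concern polynomials of bounded degree in the edge indicators, whereas $G(n,p)$ has independent sets of size about $\log(np)/p$. For polynomials of large degree, the absence of local obstructions does not guarantee equidistribution. The number of matchings in $G(n,1/2)$, for instance, has biased parity (see Section \ref{sec:end}). For the permanent of a uniformly random matrix over a finite field of odd order, equidistribution was established only recently, by Sun, Yang and Zeng \cite{SYZ}, following work of Hunter, Kwan and Sauermann \cite{HKS}.

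In this paper we answer the question of Alon, Haber and Krivelevich, and show that the answer stays the same almost down to the connectivity threshold. Logarithms are natural.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that the following holds. Let $m\ge2$ be a fixed integer and let $(\log n)^{C_0}/n\le p\le 1/2$. Then for every residue $a$,
\[
\Pr[\,i(G(n,p))\equiv a \pmod m\,]=\frac1m+O_m\big((\log np)^{-1/6}\big).
\]
\end{theorem}

The lower bound on $p$ is best possible apart from the power of the logarithm, by the following easy observation.

\begin{proposition}\label{prop:zero}
For every $m\ge 2$ there is $c(m)>0$ such that if $1/n\le p\le c(m)\log n/n$, then $m$ divides $i(G(n,p))$ with probability tending to one.
\end{proposition}

The proof of Theorem \ref{thm:main} rests on the identity $i(G+v)=i(G)+i(G-N)$, where $N$ is the neighborhood of the new vertex $v$. Repeated differencing by the Cauchy--Schwarz inequality, as in \cite{BNS,KK,Ber}, costs a square root at each step, and we need about $\log(np)/p$ steps. Our first observation is that in the present problem a step can be made with essentially no loss. This gives a bounded monotone sequence of collision probabilities, most of whose increments must be small.

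We apply this to the vector of all the numbers $i(G-W)$ with $W$ small. The least number of vertices that must be deleted before the residue starts to fluctuate plays the role of the corank in the work of Costello and Vu \cite{CV}; the use of many minors at once also recalls Tao and Vu \cite{TV}. We show that a positive value of this parameter forces a large increment. Hence the parameter is usually zero.

The proof has a probabilistic part, given in Section \ref{sec:prob}, and a deterministic part, given in Section \ref{sec:det}. They are combined in Section \ref{sec:proof}. The last section contains an extension and some open questions.

\section{The probabilistic part}\label{sec:prob}
Until the end of the proof of Theorem \ref{thm:main} we put
\[
d=np,\qquad k=\lceil d^{1/12}\rceil,\qquad T=\Big\lfloor\frac{\log d}{3p}\Big\rfloor ,
\]
and assume that $p\le1/2$, that $d\ge(\log n)^{C_0}$ with $C_0\ge24$, and that $n$ is large. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line and do not depend on $m$ or $C_0$. A \emph{$p$-random} subset contains each element independently with probability $p$. We write $\|\cdot\|$ for the Euclidean norm of a function on a finite abelian group. If $\mu$ is a probability distribution, then $\|\mu\|^2$ is the probability that two independent samples from $\mu$ coincide, and $\|\mu*g\|\le\|g\|$ for every $g$.

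All graphs have their vertices in $[2n]$, and $G-W$ is obtained from $G$ by deleting $W\cap V(G)$. An \emph{ideal} is a nonempty family $R$ of subsets of $[2n]$ that is closed under taking subsets. Given a modulus $m\ge2$ and an ideal $R$, the \emph{profile} of $G$ is
\[
X(G)=\big(i(G-W)\bmod m\big)_{W\in R}\in\Z_m^R .
\]
If a new vertex $v$ with neighborhood $N$ is added to $G$, then
\begin{equation}\label{eq:rec}
X(G+v)=X(G)+\pi_vX(G-N),
\end{equation}
where $\pi_v$ replaces by zero the coordinates $W$ that contain $v$. The map $\pi_v$ is injective on the subgroup of vectors $x$ with $x_W=x_{W\setminus\{v\}}$ for all $W\in R$. This subgroup contains the profile of every graph that does not have $v$ as a vertex.

For a graph $H$ let $\nu_H$ be the distribution of $X(H-N)$, where $N$ is a $p$-random subset of $V(H)$, and put $q(H,R)=\|\nu_H\|^2$.

A \emph{test} is a random ideal $\cR$ whose distribution is invariant under all permutations of $[2n]$. It is always independent of the graphs. Fix a modulus and a test. Let $\mu$ be the conditional distribution of $X(G(h,p))$, given $\cR$ and the subgraph induced on all but $t$ specified vertices, and define
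\[
Q(h,t)=\E\|\mu\|^2,\qquad q_h=\E\,q(G(h,p),\cR).
\]
For $t>h$ put $Q(h,t)=Q(h,h)$. By convexity $Q(h,t)$ is nonincreasing in $t$, and by \eqref{eq:rec} we have $Q(h+1,1)=q_h$.

For an integer $h\ge0$ let $h^-$ denote the random variable $\max\{0,\,h-1-\mathrm{Bin}(h,p)\}$. Define a Markov chain by $h_0=n-1$ and $h_{r+1}=h_r^-$. Let $H_r$ be distributed as $G(h_r,p)$, and put
\[
\bar q_r=\E\,q_{h_r}=\E\,q(H_r,\cR).
\]
Let $r^*$ be the largest $r$ with $d(1-p)^r\ge\log^2n$. Since $d(1-p)^T\ge\sqrt d$, we have $T\le r^*\le(\log d)/p$. Finally, let
\[
\Theta(x)=\begin{cases}\min\{kx,1\}&\text{if }0\le x\le1/4,\\ 0&\text{if }x>1/4.\end{cases}
\]

The main result of this section says that $\bar q_r$ is essentially increasing, and that the profile of $H_r-N$ is rarely close to a constant without being extremely close to one.

\begin{lemma}\label{lem:prob}
For every modulus and every test the following hold.
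\begin{enumerate}
\item[(i)] If $0\le r\le r'\le r^*$, then $\bar q_r\le\bar q_{r'}+O(n^{-10})$.
\item[(ii)] If $1\le r_0\le T$, then
\[
\sum_{r=1}^{r_0-1}\E\,\Theta\big(1-q(H_r,\cR)\big)\le C\bar q_{r_0}+O(n^{-10}).
\]
\item[(iii)] If $\cR=\{\emptyset\}$, then $\sum_{r=1}^{T-1}\E\big[\|\nu_{H_r}\|^2-\|\nu_{H_r}*\nu_{H_r}\|^2\big]\le C$.
\end{enumerate}
\end{lemma}

We prove the lemma after three claims. The first concerns only the chain $(h_r)$.

\begin{claim}\label{cl:chain}
(a) For $r\le r^*$ we have $\frac12n(1-p)^r\le h_r\le2n(1-p)^r$ with probability at least $1-n^{-20}$.

(b) If $1\le r\le T$, $0\le t,t'\le k+1$ and $\varphi\colon\Z\to[0,2]$, then
\[
\E\varphi(h_r+t)\le C\,\E\varphi(h_r+t')+O(n^{-20}).
\]
\end{claim}
\begin{proof}
We can couple $h_r$ with $B\sim\mathrm{Bin}(n,(1-p)^r)$ so that $B-r-1\le h_r\le B$. As $\E B\ge(\log^2n)/p$ and $r\le(\log n)/p$, part (a) follows from Chernoff's bound.

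For (b), condition on $h_{r-1}=h$. By (a) we may assume that $ph\ge\sqrt d/2$. The variable $\mathrm{Bin}(h,p)$ lies within $ph/k$ of its mean, except with probability $2e^{-cph/k^2}\le n^{-20}$. Within $2ph/k$ of the mean, consecutive binomial probabilities have ratio $1+O(1/k)$. Since $k+1\le ph/k$, a shift by at most $k+1$ changes each relevant probability by a bounded factor.
\end{proof}

The second claim is the lossless differencing step. Put
\[
\Delta(h)=\E\,q_{h^-}-q_h,\qquad \eta(h)=\E\|\nu_G-\nu_{G-u}\|^2,
\]
where $G=G(h,p)$ and $u$ is a specified vertex of $G$.

\begin{claim}\label{cl:step}
If $ph\ge\frac12\log^2n$, then
\begin{equation}\label{eq:eta}
0\le\eta(h)\le\frac{2}{ph}\big(\Delta(h)+n^{-20}\big).
\end{equation}
If $ph\ge\sqrt d/2$, then
\begin{equation}\label{eq:step}
q_h\le\E\,Q(h^-+1,k+1)+n^{-20}.
\end{equation}
\end{claim}
\begin{proof}
Let $G=G(h,p)$. Let $N,N'$ be $p$-random subsets of $V(G)$, possibly dependent on each other but independent of $G$ and $\cR$, such that $(N,N')$ and $(N',N)$ have the same distribution. Condition on $\cR$, $N$, $N'$ and $G-(N\cup N')$. The graph $G-N$ is now obtained by adding the vertices of $N'\setminus N$, and $G-N'$ by adding those of $N\setminus N'$. These two extensions involve disjoint sets of pairs. Hence $X(G-N)$ and $X(G-N')$ are conditionally independent, with distributions $\mu$ and $\mu'$, say. They coincide with probability $\langle\mu,\mu'\rangle\le(\|\mu\|^2+\|\mu'\|^2)/2$. Taking expectations and using symmetry, we get for every $t\ge1$
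\begin{align}
\Pr[X(G-N)=X(G-N')]&\le\E\,Q(h-|N|,|N'\setminus N|)\notag\\
&\le\E\,Q(h^-+1,t)+\Pr[\,|N'\setminus N|<t\,].\label{eq:cs}
\end{align}
If $N$ and $N'$ are independent, then the left side is $q_h$ and $|N'\setminus N|$ is binomial with mean at least $ph/2$. The choice $t=k+1$ gives \eqref{eq:step}.

Next define $p'$ by $(1-p')^2=1-p$, so that $p'\ge p/2$. Let $N_1,N_2,N_2'$ be independent $p'$-random sets. For fixed $G$ and $\cR$, let $g(N_1)$ be the distribution of $X(G-N_1-N_2)$ given $N_1$. Then $\E g=\nu_G$ and $\E[g\mid u\in N_1]=\nu_{G-u}$. Bessel's inequality, applied to the vector-valued function $g$ and the normalized indicators of the events $u\in N_1$, gives
\[
\frac{p'}{1-p'}\sum_{u\in V(G)}\|\nu_{G-u}-\nu_G\|^2\le\E_{N_1}\|g\|^2-\|\nu_G\|^2 .
\]
Now average over $G$ and $\cR$. The left side becomes at least $ph\,\eta(h)/2$. The first term on the right becomes the left side of \eqref{eq:cs} for $N=N_1\cup N_2$ and $N'=N_1\cup N_2'$. By \eqref{eq:cs} with $t=1$ it is at most $\E q_{h^-}+e^{-ph/4}$. This proves \eqref{eq:eta}.
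\end{proof}

The third claim compares the addition of several vertices with a random walk that has independent steps. Let $H=G(h,p)$ and $1\le t\le k$. Add new vertices $b,a_1,\dots,a_t$ one at a time, with $p$-random neighborhoods, to obtain
\[
G_0=H+b,\qquad G_l=G_{l-1}+a_l\quad(1\le l\le t).
\]
Writing $\delta_x$ for the point mass at $x$, put
\[
\sigma=\pi_{a_1}\nu_H*\dots*\pi_{a_t}\nu_H,\qquad
\tilde\mu=\delta_{X(G_0)}*\sigma,\qquad
V_t(h)=\E\Var(\tilde\mu\mid H,\cR).
\]
Here the variance of a random vector is its mean squared distance from its mean.

\begin{claim}\label{cl:walk}
For $h<n$ and $1\le t\le k$,
\[
V_t(h)\le2\big[Q(h+t+1,t)-Q(h+t+1,t+1)\big]+2k^3\sum_{l=1}^k\eta(h+l).
\]
\end{claim}
\begin{proof}
Let $\mu$ be the distribution of $X(G_t)$ given $G_0$ and $\cR$. The difference in square brackets equals $\E\Var(\mu\mid H,\cR)$. It therefore suffices to prove that $\E\|\mu-\tilde\mu\|^2\le k^3\sum_{l\le k}\eta(h+l)$. Put
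\[
\mu_l=\E\big[\delta_{X(G_l)}\mid G_0,\cR\big]*\pi_{a_{l+1}}\nu_H*\dots*\pi_{a_t}\nu_H ,
\]
so that $\mu_0=\tilde\mu$ and $\mu_t=\mu$. By \eqref{eq:rec}, the distribution of $X(G_l)$ given $G_{l-1}$ and $\cR$ is $\delta_{X(G_{l-1})}*\pi_{a_l}\nu_{G_{l-1}}$. Convolution with a distribution does not increase the norm, and $\pi_{a_l}$ is injective on a subgroup that supports both $\nu_{G_{l-1}}$ and $\nu_H$. Hence
\[
\|\mu_l-\mu_{l-1}\|\le\E\big[\,\|\nu_{G_{l-1}}-\nu_H\|\mid G_0,\cR\big].
\]
Passing from $H$ to $G_{l-1}$ one vertex at a time, we see that the $L^2$ norm of the right side is at most $\sum_{x=1}^{k}\eta(h+x)^{1/2}$. Sum over $l\le t$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prob}]
Let $\Delta_r=\E\Delta(h_r)=\bar q_{r+1}-\bar q_r$. By \eqref{eq:eta} and Claim \ref{cl:chain}(a), we have $\Delta_r\ge-O(n^{-20})$ for $r<r^*$. This proves (i).

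Let $1\le r<T$. We apply Claim \ref{cl:walk} with $h=h_r$, take expectations, and sum over $t\le k$. Claim \ref{cl:chain}(b) allows us to replace $h_r+t+1$ by $h_r+1$ in the square brackets, at the cost of a constant factor. The sum of the brackets then telescopes, and by \eqref{eq:step} it is at most
\[
\E\big[Q(h_r+1,1)-Q(h_r+1,k+1)\big]\le\Delta_{r-1}+O(n^{-20}).
\]
For the other terms use \eqref{eq:eta}, together with Claim \ref{cl:chain}(b) for the function $\varphi(h)=\max\{0,\Delta(h)+n^{-20}\}$. This gives
\[
\E\,\eta(h_r+l)\le\frac{C}{\sqrt d}\,\Delta_r+O(n^{-20})\qquad(1\le l\le k).
\]
Since $k^5\le\sqrt d$, we obtain
\[
\sum_{t=1}^k\E V_t(h_r)\le C(\Delta_{r-1}+\Delta_r)+O(n^{-19}).
\]
Summing over $r$ and using (i), we find that for $r_0\le T$,
\begin{equation}\label{eq:sumV}
\sum_{r=1}^{r_0-1}\sum_{t=1}^k\E V_t(h_r)\le C\bar q_{r_0}+O(n^{-10}).
\end{equation}
If $\cR=\{\emptyset\}$, then $V_1(h)=\E[\|\nu_H\|^2-\|\nu_H*\nu_H\|^2]$, and (iii) follows.

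For (ii), fix $H$ and $\cR$, and let $\rho=1-q(H,\cR)$. The largest atom of $\nu_H$ has mass at least $1-\rho$. So if $\rho\le1/(4t)$, then $\sigma$ has an atom of mass at least $3/4$, and any two translates of $\sigma$ by distinct vectors are at squared distance at least $1/2$. Two independent samples of $X(G_0)$ differ with probability exactly $\rho$. Consequently $\Var(\tilde\mu\mid H,\cR)\ge\rho/4$ whenever $t\le1/(4\rho)$. Summing over $t\le k$ gives
\[
\sum_{t=1}^kV_t(h)\ge\frac1{32}\,\E\,\Theta\big(1-q(G(h,p),\cR)\big),
\]
and (ii) follows from \eqref{eq:sumV}.
\end{proof}

\section{The deterministic part}\label{sec:det}
In this section $H$ is a fixed graph on at most $n$ vertices, and $N,N'$ are independent $p$-random subsets of $V(H)$. Put
\[
Y(W)=i(H-N-W)-i(H-N'-W)\bmod m .
\]
For an ideal $R$ let $\rho(R)=1-q(H,R)$. This is the probability that $Y(W)\ne0$ for some $W\in R$. Let $R_j$ be the ideal of all sets of size at most $j$. The \emph{defect} of $H$ modulo $m$ is
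\[
D(H)=\min\{j\ge0:\rho(R_j)>1/4\},
\]
with $D(H)=\infty$ if there is no such $j$. Thus $D(H)=0$ means that $i(H-N)$ is far from being constant modulo $m$. We begin with a crude bound, in which $\alpha(H)$ is the independence number.

\begin{lemma}\label{lem:degree}
If $\alpha(H)\le j$, then $q(H,R_j)\le\Pr[N=N']$.
\end{lemma}
\begin{proof}
For an independent set $I$ let $c_I=\mathbf 1[I\cap N=\emptyset]-\mathbf 1[I\cap N'=\emptyset]$. Then $Y(W)=\sum_{I\cap W=\emptyset}c_I$. If $N\ne N'$, then $c_I\ne0$ for some singleton $I$. Choose an inclusion-maximal $I$ with $c_I\neq0$. We have
\[
\sum_{W\subseteq I}(-1)^{|W|}Y(W)=\sum_{I'\supseteq I}c_{I'}=c_I=\pm1 ,
\]
so $Y(W)\ne0$ for some $W\subseteq I$, and $|W|\le j$.
\end{proof}

The next lemma shows that each positive value of the defect is detected by a test. For $1\le j\le n$ put
\[
\gamma_j=\min\Big\{\sqrt k\,pj,\ \frac{\log k}{\log(nk/j)}\Big\}\le1 .
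\]

\begin{lemma}\label{lem:det}
For each $1\le j\le n$ there is a test $\cR_j$, always containing $R_{j-1}$, such that every $H$ with $D(H)=j$ satisfies
\[
\E\,\Theta(\rho(\cR_j))\ge c\gamma_j .
\]
\end{lemma}
\begin{proof}
For $U\subseteq[2n]$ let $R_{j,U}$ consist of $R_{j-1}$ and all the $j$-sets that meet $U$. With probability $1/2$ let $\cR_j=R_{j-1}$. Otherwise choose $s\in[1/(nk),1/j]$ with $\log s$ uniformly distributed, let $U$ be an $s$-random subset of $[2n]$, and put $\cR_j=R_{j,U}$.

Suppose that $D(H)=j$, so that $\rho(R_{j-1})\le1/4<\rho(R_j)$. If $\rho(R_{j-1})\ge1/k$, then $\Theta(\rho(R_{j-1}))=1$ and we are done. Assume therefore that $\rho(R_{j-1})<1/k$.

Let $A$ be the union of all $j$-sets $W\subseteq V(H)$ with $Y(W)\ne0$. This random set is either empty or of size at least $j$, and
\[
\Pr[A\ne\emptyset]\ge\rho(R_j)-\rho(R_{j-1})\ge1/5 .
\]
Put $\kappa=k^{-1/2}$ and $B=\{w:\Pr[w\in A]\ge\kappa\}$. There are two cases.

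\medskip\noindent\emph{Case 1: $|B|\ge j/2$.}
Take profiles with respect to $R_{j-1}$, and let $x^*$ be a most likely value of $X(H-N)$. Then $\rho(R_{j-1})\ge\Pr[X(H-N)\ne x^*]$.

If $w\in A$, then $Y(W)\ne0$ for some $j$-set $W\ni w$. The profiles of $H-N-w$ and $H-N'-w$ then differ in the coordinate $W\setminus\{w\}$, so at least one of them is not $x^*$. The set $N\cup\{w\}$ is distributed as $N$ conditioned on $w\in N$. Hence for each $w\in B$ the event
\[
E_w=\{w\in N\text{ and }X(H-N)\ne x^*\}
\]
has probability at least $p\kappa/2$. Any two of these events occur together with probability at most $p^2$. Choose $B'\subseteq B$ of size $\min\{|B|,\lfloor\kappa/(2p)\rfloor+1\}$. By the Bonferroni inequality,
\[
\rho(R_{j-1})\ge\frac{|B'|p\kappa}2-\binom{|B'|}2p^2\ge\frac{|B'|p\kappa}4\ge\frac\kappa8\min\{pj,\kappa\}.
\]
Thus $\Theta(\rho(R_{j-1}))\ge\frac18\min\{\sqrt k\,pj,1\}$, as required.

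\medskip\noindent\emph{Case 2: $|B|<j/2$.}
Let $A'=A\setminus B$. Then $|A'|\ge j/2$ with probability at least $1/5$. For a fixed set $U$ put $g(U)=\Pr[A'\cap U\ne\emptyset]$. If $U\cap B=\emptyset$, then
\begin{equation}\label{eq:sand}
g(U)\le\rho(R_{j,U})\le g(U)+1/k .
\end{equation}
For an $s$-random $U$, the mean of $g(U)$ is $\bar g(s)=\E[1-(1-s)^{|A'|}]$. This is a concave nondecreasing function of $s$, with $\bar g(s)\le ns$ and $\bar g(1/j)\ge(1-e^{-1/2})/5>1/20$. So $\bar g(s_0)=1/20$ for some $s_0\in[1/(20n),1/j]$.

Let $A_1,A_2$ be independent copies of $A'$. Every vertex belongs to $A_2$ with probability less than $\kappa$. Therefore
\begin{align*}
\Var g(U)&=\E\big[(1-s)^{|A_1\cup A_2|}\big(1-(1-s)^{|A_1\cap A_2|}\big)\big]\\
&\le\E\big[(1-s)^{|A_1|}\,s\,|A_1\cap A_2|\big]
\le\kappa\,\E\big[(1-s)^{|A_1|}\,s\,|A_1|\big]\le\kappa\,\bar g(s).
\end{align*}
Now let $s\in[\sqrt\kappa\,s_0,s_0]$. By concavity, $\sqrt\kappa/20\le\bar g(s)\le1/20$. By Chebyshev's inequality, $g(U)$ differs from $\bar g(s)$ by more than $\bar g(s)/2$ with probability at most $80\sqrt\kappa$. Also $U\cap B=\emptyset$ with probability at least $1-s|B|\ge1/2$. So with probability at least $1/3$, \eqref{eq:sand} gives $1/k\le\rho(R_{j,U})\le1/4$, and then $\Theta(\rho(R_{j,U}))=1$.

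The interval $[\sqrt\kappa\,s_0,s_0]$ lies in $[1/(nk),1/j]$, and the parameter $s$ of the test falls in it with probability $\log k/(4\log(nk/j))$. This completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}
We first show that the defect usually vanishes.

\begin{proposition}\label{prop:defect}
If the absolute constant $C_0$ is large enough, then for every modulus,
\[
\frac1T\sum_{1\le r<T/2}\Pr[D(H_r)\ge1]\le C(\log d)^{-1/3}.
\]
\end{proposition}
\begin{proof}
Let $u(r,j)=\E\,q(H_r,R_j)$. By Lemma \ref{lem:prob}(i), $u(r,j)$ is nondecreasing in $r\le r^*$, up to an error $O(n^{-10})$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\Pr[D(H_r)>j]\le\tfrac43\,u(r,j).
\end{equation}
Apply Lemma \ref{lem:prob}(ii) to the test $\cR_j$ of Lemma \ref{lem:det}. Since $\cR_j\supseteq R_{j-1}$ and $\gamma_j\ge1/n$, we get for $r_0\le T$ and $1\le j\le n$
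\begin{equation}\label{eq:key}
\sum_{r=1}^{r_0-1}\Pr[D(H_r)=j]\le\frac C{\gamma_j}\,u(r_0,j-1)+O(n^{-9}).
\end{equation}
We bound the defect in three steps.

\medskip\noindent\emph{Step 1: a first bound.}
Let $\varepsilon>0$ be a small absolute constant, to be chosen in Step 2. Take $C_0\ge8/\varepsilon$ and put $D_0=\lceil\varepsilon(\log d)/p\rceil$. By Claim \ref{cl:chain}(a) we may assume that $h=h_{r^*}$ satisfies $\frac12\log^2n\le ph\le4\log^2n$. Then
\[
\Pr[\alpha(G(h,p))\ge D_0]\le\Big(\frac{eh}{D_0}\,e^{-p(D_0-1)/2}\Big)^{D_0}\le e^{-D_0}\le d^{-2\varepsilon},
\]
because $eh/D_0\le\log^2n$ and $e^{-pD_0/2}\le d^{-\varepsilon/2}\le(\log n)^{-4}$. Also $\Pr[N=N']\le e^{-ph}$. Lemma \ref{lem:degree} and monotonicity now give
\begin{equation}\label{eq:first}
u(r,D_0)\le d^{-\varepsilon}\qquad(r\le r^*).
\end{equation}

\medskip\noindent\emph{Step 2: improving the bound.}
Put
\[
\omega=\lfloor(\log d)^{1/3}\rfloor,\qquad t=8\omega,\qquad \theta=\omega/D_0 ,
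\]
and note that $\theta t\le1$ and $t\le k$.

Add to $H=G(h,p)$ a set $K$ of $t$ new vertices. The profile of the resulting graph with respect to $R_{j+t}$ determines, for each $a\in K$, the profile of $H+a$ with respect to $R_j$: use the coordinates $W\cup(K\setminus\{a\})$ with $W\subseteq V(H)$. Given $H$, these $t$ profiles are independent. So for the test $R_{j+t}$,
\[
Q(h+t,t)\le\E\big[q(H,R_j)^t\big]\le\Pr[D(H)>j]+(3/4)^t .
\]
By \eqref{eq:step} and Claim \ref{cl:chain}(b), it follows that for $1\le r\le T$,
\begin{equation}\label{eq:back}
u(r-1,j+t)\le C\big(\Pr[D(H_r)>j]+(3/4)^t\big).
\end{equation}
Here and below, $d^{-\varepsilon}$ and negative powers of $n$ are absorbed into $(3/4)^t$.

For $j\ge1/p$ we have $\log(nk/j)\le\log(dk)\le13\log k$, so $\gamma_j\ge1/13$. Let $2\le L\le r_0\le T$ and $1/p\le j\le D_0$. Average \eqref{eq:back} over $r_0-L<r<r_0$, and use monotonicity, \eqref{eq:markov}, \eqref{eq:key} and \eqref{eq:first}. This yields
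\begin{equation}\label{eq:iter}
u(r_0-L,j+t)\le\frac{C_1}L\sum_{j'=j}^{D_0-1}u(r_0,j')+C_1(3/4)^t ,
\end{equation}
where $C_1\ge1$ is an absolute constant that does not depend on $\varepsilon$.

Take $L=\lceil8eC_1/\theta\rceil$. Then $2\omega L\le16eC_1D_0+2\omega$, and we choose $\varepsilon$ so that this is at most $T/2$. Put $j_l=\lceil1/p\rceil+lt$. We claim that for $0\le l\le2\omega$,
\begin{equation}\label{eq:ind}
u(T-lL,j)\le2^{-l}e^{\theta(D_0-j)}\qquad(j_l\le j\le D_0).
\end{equation}
This is trivial for $l=0$. Suppose that it holds for some $l<2\omega$, and let $j_l\le j\le D_0-t$. Apply \eqref{eq:iter} with $r_0=T-lL$. The first term on the right is at most
\[
\frac{2C_1}{\theta L}\,2^{-l}e^{\theta(D_0-j)}\le\frac14\,2^{-l}e^{\theta(D_0-j-t)} .
\]
The second term is at most $\frac14\,2^{-2\omega}$, since $(3/4)^8<1/4$ and $\omega$ is large. This proves \eqref{eq:ind} for $l+1$.

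Let $J=j_{2\omega}=\lceil1/p\rceil+16\omega^2$, which is at most $D_0$. From \eqref{eq:ind} with $l=2\omega$, monotonicity and \eqref{eq:markov}, we get
\begin{equation}\label{eq:second}
\Pr[D(H_r)>J]\le C(e/4)^\omega\qquad(r\le T/2).
\end{equation}

\medskip\noindent\emph{Step 3: small defects.}
Since $\sqrt k\ge\log n$ and $J\ge1/p$,
\[
\sum_{j=1}^J\frac1{\gamma_j}\le\frac{1+\log n}{\sqrt k\,p}+\frac{J\log(enk/J)}{\log k}\le CJ .
\]
Sum \eqref{eq:key} over $1\le j\le J$, with $r_0=T$ and the trivial bound $u\le1$, and use \eqref{eq:second}. The left side in the proposition is then at most
\[
\frac{CJ}T+C(e/4)^\omega\le C\,\frac{1+p\omega^2}{\log d}+C(e/4)^\omega\le C(\log d)^{-1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the modulus $m$ and the test $\{\emptyset\}$. Then $\nu=\nu_H$ is the distribution of $i(H-N)$ in $\Z_m$, and
\[
\|\nu\|^2-\frac1m=\frac1m\sum_{\chi\ne1}|\hat\nu(\chi)|^2,\qquad
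\|\nu\|^2-\|\nu*\nu\|^2=\frac1m\sum_{\chi\ne1}|\hat\nu(\chi)|^2\big(1-|\hat\nu(\chi)|^2\big),
\]
where $\chi$ runs over the characters of $\Z_m$ and $\hat\nu(\chi)=\sum_x\nu(x)\chi(x)$.

Let $\chi$ have order $m'>1$, and suppose that $H$ has defect zero modulo $m'$. Two independent samples $x,x'$ from $\nu$ then differ modulo $m'$ with probability more than $1/4$. When they do, $1-\mathrm{Re}\,\chi(x-x')\ge8/m^2$. Hence $1-|\hat\nu(\chi)|^2\ge2/m^2$. Writing $D_{m'}$ for the defect modulo $m'$, we conclude that
\[
\bar q_r-\frac1m\le\frac{m^2}2\,\E\big[\|\nu_{H_r}\|^2-\|\nu_{H_r}*\nu_{H_r}\|^2\big]
+\sum_{m'\mid m,\ m'>1}\Pr[D_{m'}(H_r)\ge1].
\]
By Lemma \ref{lem:prob}(iii) and Proposition \ref{prop:defect}, the right side is $O_m((\log d)^{-1/3})$ for some $1\le r<T/2$. For this $r$, Lemma \ref{lem:prob}(i) gives
\begin{align*}
\sum_{a\in\Z_m}\Big(\Pr[i(G(n,p))\equiv a]-\frac1m\Big)^2
&=Q(n,n)-\frac1m\le\bar q_0-\frac1m\\
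&\le\bar q_r-\frac1m+O(n^{-10})=O_m\big((\log d)^{-1/3}\big).
\end{align*}
The theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
A path on $t$ vertices has $F_{t+2}$ independent sets, where $F_0=0,F_1=1,\dots$ are the Fibonacci numbers. These are purely periodic modulo $m$, so $m\mid F_{t+2}$ for some $t\ge2$. Take $c(m)=1/(3t)$, and let $Z$ be the number of components of $G(n,p)$ that are paths on $t$ vertices. Then
\[
\E Z\ge\big(\tfrac12-o(1)\big)\,n(np)^{t-1}(1-p)^{tn}\ge n^{2/3-o(1)},
\]
and $\E[Z(Z-1)]\le(1-p)^{-t^2}(\E Z)^2$. By Chebyshev's inequality $Z>0$ with probability tending to one. As $i$ is multiplicative over components, $m$ then divides $i(G(n,p))$.
\end{proof}

\section{Concluding discussion}\label{sec:end}
We used only two properties of $i(G)$: the recursion \eqref{eq:rec}, and the fact that each independent set is counted with an invertible weight. Theorem \ref{thm:main} therefore also holds for the independence polynomial $\sum_Iz^{|I|}$ at any integer $z$ coprime to $m$. One replaces $\pi_v$ by $z\pi_v$ throughout, and multiplies $c_I$ by $z^{|I|}$ in Lemma \ref{lem:degree}. Taking $z=-1$, we see that the reduced Euler characteristic of the independence complex of $G(n,p)$ is equidistributed modulo every $m$ in the same range of $p$. In particular it is nonzero with probability tending to one.

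Unlike the divisibility theorem of \cite{AHK}, our result does not extend to all $F$-matchings. If $A$ is the adjacency matrix of a graph, then the number of matchings is congruent to $\det(I+A)$ modulo $2$, since the permutations that are not involutions cancel with their inverses. Over $\mathbb F_2$, the probability that a random symmetric matrix is nonsingular is the same for every prescribed nonzero diagonal. By the count of MacWilliams \cite{Mac}, the number of matchings in $G(n,1/2)$ is thus odd with probability tending to $\prod_{j\ge1}(1-2^{1-2j})\approx0.42$. It would be interesting to know whether the number of \emph{induced} $F$-matchings is equidistributed for every tree $F$.

We have not determined the exact threshold, and we made no attempt to optimize $C_0$ or the error term. Isolated vertices make $i(G(n,p))$ even with high probability for $p\le(1-\delta)\log n/n$, for any fixed $\delta>0$. We conjecture that it is equidistributed modulo every fixed $m$ as soon as $p\ge(1+\delta)\log n/n$.

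\end{document}
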